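# Double Field Theory and α′ corrections: geometries with trace-null holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the form suggested by Double Field Theory (DFT), the leading $\alpha'$ corrections to the heterotic action are traces built from one connection with torsion. Lunin and Shah determined the backgrounds on which this connection is flat. In Lorentzian signature the traces vanish under a much weaker condition, namely that the trace form is zero on the holonomy algebra. We construct locally all NS–NS supergravity solutions with this property, in any dimension and without assuming isometries or supersymmetry. They are group manifolds and two families of null deformations, each governed by a linear equation of Maxwell type. None of them is corrected through order $\alpha'^2$. Chiral null models form one branch of the answer. In the other curved branches the holonomy combines a boost with a rotation, and we give an infinite-dimensional set of non-supersymmetric examples on the NS5 throat.

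## 1 Introduction

T duality strongly constrains the higher-derivative terms in string effective actions, and DFT makes these constraints manifest. For the heterotic string, the leading corrections are expressed through a single twisted spin connection $\omega^{(-)}$ [1, 2]. Backgrounds on which they drop out allow one to go beyond supergravity without solving new differential equations.

Lunin and Shah [3] looked for such backgrounds by solving the condition $R^{(-)}=0$. They found group manifolds, in agreement with the Cartan–Schouten theorem [4]. The Lorentzian list, which includes $AdS_3$ and plane waves, is given in [5]. They also checked, in a minisuperspace truncation, that chiral null models [6, 7] are uncorrected although $R^{(-)}\neq0$.

Several neighboring classes are understood. The holonomy of a chiral null model consists of null rotations, and supersymmetric ten-dimensional backgrounds with such holonomy were analyzed in [8]. Solutions immune to arbitrary higher-derivative terms were studied in [9]; in Einstein–Maxwell theory, requiring every such term to vanish forces all scalar invariants to be zero. Lorentzian connections with parallel skew torsion were described in [10].

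The goal of this article is to replace flatness by the condition that the corrections actually involve. The connection $\omega^{(-)}$ enters the action through the trace form of the Lorentz algebra, and this form is indefinite. We therefore require only that it vanish on the holonomy algebra, and we find the general local solution. The answer contains the geometries of [3, 5] and the chiral null models over group manifolds. It also contains two branches in which the trace vanishes because a boost cancels against a rotation. To our knowledge this classification is new, as are these two branches apart from their most symmetric members, which we expect to be gauged WZW models of the type studied in [11].

Section 2 introduces the condition and solves its algebraic part. Section 3 describes a class of null deformations. Section 4 contains the classification and the proof that the corrections vanish, and section 5 gives explicit examples. The longer calculations are in the appendices.

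## 2 Twisted connections and the α′ expansion

With the gauge fields switched off, the heterotic action of [1] is

$$
S=\int\sqrt{-g}\,e^{-2\phi}\Big[R_g+4(\nabla\phi)^2-\frac1{12}\tilde H^2-\frac{\alpha'}{8}\,{\rm tr}\big(R^{(-)}_{\mu\nu}R^{(-)\mu\nu}\big)\Big],\qquad \tilde H=H+\frac{3\alpha'}{2}\Omega^{(-)}.\tag{2.1}
$$

Here $H=dB$, and $\Omega^{(-)}_{\mu\nu\rho}={\rm tr}\big(\omega^{(-)}_{[\mu}\partial_\nu\omega^{(-)}_{\rho]}+\frac23\omega^{(-)}_{[\mu}\omega^{(-)}_\nu\omega^{(-)}_{\rho]}\big)$. If $\omega^{(-)}$ is built recursively from $\tilde H$ rather than $H$, the same expression gives the tree-level action through order $\alpha'^2$ [2, 12].

We write $D$ and $\bar D$ for the connections $\omega^{(-)}$ and $\omega^{(+)}$,

$$
D_XY=\nabla_XY+\tfrac12H(X,Y),\qquad \bar D_XY=\nabla_XY-\tfrac12H(X,Y),
$$

and $R$, ${\rm Ric}$ for the curvature and the Ricci tensor of $D$. We also set $E=g+B$. The supergravity equations for $g$ and $B$ combine into

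$$
\mathcal E(Y,Z)\equiv{\rm Ric}(Y,Z)+2(D_Yd\phi)(Z)=0.\tag{2.2}
$$

They imply that $\mathcal S=R_g+4\nabla^2\phi-4(\nabla\phi)^2-\frac1{12}H^2$ is constant [13]. The dilaton equation $\mathcal S=0$ is therefore one numerical condition, which we impose separately.

Let spacetime be Lorentzian, of dimension $n+2$, and let $\mathfrak h$ be the holonomy algebra of $D$. We call the background **trace-null** if

$$
{\rm tr}(XY)=0\qquad\text{for all }X,Y\in\mathfrak h .\tag{2.3}
$$

For analytic fields, $\mathfrak h$ is spanned by the curvature and its covariant derivatives at one point [14]. Then (2.3) says that all tensors ${\rm tr}(D^pR\,D^qR)$ vanish. The condition of [3] is the case $\mathfrak h=0$, which would be the only possibility in Euclidean signature.

Let us solve (2.3). By Cartan's criterion $\mathfrak h$ is solvable, so by Lie's theorem it has a real invariant subspace of dimension one or two. If this subspace is spacelike, we pass to its orthogonal complement and repeat the argument. We end with an invariant timelike line or an invariant null line. In the first case the trace form is definite on $\mathfrak h$, so $\mathfrak h=0$. Thus $\mathfrak h$ always preserves a null line $\mathbb Rk$.

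An element of $\mathfrak h$ rescales $k$ by a number $\beta$ and acts on the *screen* $k^\perp/k$ by a rotation $j$, and

$$
{\rm tr}(XX')=2\beta\beta'+{\rm tr}(jj').
$$

This form has only one positive direction, so the pairs $(\beta,j)$ span at most one null line. Hence there are local frames, with $e_1,\dots,e_n$ orthonormal and orthogonal to $k$, such that

$$
Dk=a\,k,\qquad De_i=a\,Je_i+\omega_i\,k,\qquad{\rm tr}J^2=-2 .\tag{2.4}
$$

Here $a$ and $\omega_i$ are one-forms and $J$ is a constant antisymmetric matrix. If $\mathfrak h$ contains only null rotations, then $a=0$ and $J$ is not needed. Algebras that couple the boost to a rotation are familiar in Lorentzian holonomy [15]. The form (2.4) is preserved by $k\to-k$ and by

$$
k\to e^{\chi}k,\qquad e_i\to e^{\chi J}e_i,\qquad a\to a+d\chi .\tag{2.5}
$$

For any background with $Dk=ak$ we define

$$
\theta=g(k,\cdot),\qquad f=da,\qquad\lambda=2\,k\phi,\qquad g(\tau Y,Z)=H(k,Y,Z)\quad(Y,Z\perp k).
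$$

Since $d\theta=a\wedge\theta+i_kH$, the screen rotation $\tau$ is the twist of $k$.

## 3 Null deformations

Start from a seed $(E_0,\phi_0)$ with a null vector satisfying $D^0k=0$. The seed need not solve (2.2). In this section $\theta$, $\tau$, $\lambda$ refer to the seed, and a dot denotes $\mathcal L_k$. For a one-form $V$ with $V(k)<1$, define

$$
E=E_0+2F\,\theta\otimes V,\qquad e^{2\phi}=Fe^{2\phi_0},\qquad F=\frac1{1-V(k)} .\tag{3.1}
$$

When $V$ is null, this is the Kerr–Schild ansatz of DFT introduced by Lee [16]. We do not require $V$ to be null or invariant along $k$.

The map $X\mapsto X'=X-V(X)k$ is an isometry from $g_0$ to $g$. As shown in Appendix B, the new connections are

$$
D_{X'}k=\dot V(X)\,k,\qquad D_XZ=D^0_XZ+FV(X)\,\tau Z\ \ {\rm mod}\ k\quad(Z\perp k),\tag{3.2}
$$

$$
\bar D_ZY'=\big(\bar D^0_ZY+F\theta(Z)\,\mathcal FY\big)',\qquad\mathcal F=dV-V\wedge\dot V,\tag{3.3}
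$$

where $g_0(\mathcal FY,X)=\mathcal F(Y,X)$. The field equations transform by the exact formula

$$
\mathcal E(Y',Z)=\mathcal E_0(Y,Z)+(\bar D^0_Zc)(Y)+F\,\theta(Z)\,\mathcal M(Y),\tag{3.4}
$$

$$
c=\dot V-\lambda V,\qquad\mathcal M_\mu=e^{2\phi_0}\bar D_0^{\nu}\big(e^{-2\phi_0}\mathcal F_{\mu\nu}\big)-(\dot{\mathcal F}-\lambda\mathcal F)_{\mu\nu}V^\nu .
$$

Indices are raised with the seed metric.

## 4 Geometries with trace-null holonomy

### 4.1 The most general solution

**Theorem 1.** *Near every point of a dense open set, a trace-null solution of (2.2) is one of the following, up to diffeomorphisms and gauge transformations of $B$. Conversely, every background on this list is a trace-null solution of (2.2).*

**(A)** A Lie group with a bi-invariant Lorentzian metric, with $H(X,Y)=-[X,Y]$ on left-invariant fields, and with a linear dilaton, meaning that $d\phi$ is left-invariant.

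**(B)** The deformation (3.1) of a seed of type (A). The vector $k$ is left-invariant and null, and it obeys

$$
2\lambda^2=k^\mu k^\nu H^0_{\mu\rho\sigma}H^{0\,\rho\sigma}_\nu,\qquad\lambda=2\,k\phi_0 .\tag{4.1}
$$

The one-form $V$ solves the linear equations

$$
\mathcal L_kV=\lambda V,\qquad\nabla_0^\nu\big(e^{-2\phi_0}\mathcal F_{\mu\nu}\big)+\tfrac12e^{-2\phi_0}H^{0\,\nu\rho}_\mu\mathcal F_{\nu\rho}=0,\qquad\mathcal F=dV.\tag{4.2}
$$

**(C)** The deformation (3.1), along $k=\partial_v$, of a seed built from the following data:

- a group $G$ as in (A), of dimension $n+1$, with background $E_G$;
- a timelike left-invariant vector $\xi$ with ${\rm tr}\,{\rm ad}_\xi^2=-2$ and dual one-form $\vartheta$;
- a curve $r(u)$ of null right-invariant vectors with dual one-forms $\rho(u)$, such that $\Lambda=\rho(\xi)>0$;
- a function $h(u)$.

The seed is

$$
E_0=2\,du\otimes dv+E_G-2\,\vartheta\otimes a,\qquad e^{-2\phi_0}=\Lambda,\qquad a=\frac{\rho+h\,du}{\Lambda},\tag{4.3}
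$$

restricted to $\mathbb R^2_{u,v}\times\Sigma$, where $\Sigma\subset G$ is a hypersurface transverse to $r$. The one-form $V$ solves the linear equations

$$
\mathcal L_kV=a,\qquad e^{2\phi_0}\bar D_0^\nu\big(e^{-2\phi_0}\mathcal F_{\mu\nu}\big)-f_{\mu\nu}V^\nu+\big(1-V(k)\big)\mathcal J_\mu=0 .\tag{4.4}
$$

Here $\mathcal F=dV+a\wedge V$ and $f=da$, while $\mathcal J=\mathcal E_0(\cdot,\partial_u)+\bar D^0_{\partial_u}a$ is fixed by the seed.

We first check that (A) and (B) are solutions. In case (A), $R=0$ and $Dd\phi=0$. In case (B) we have $\mathcal E_0=0$, $c=0$ and $\dot{\mathcal F}=\lambda\mathcal F$, so (3.4) reduces to (4.2). By (3.2), the connection is $FV$ times the constant generator $(\beta,j)=(\lambda,\tau)$, plus null rotations. The trace form vanishes on this algebra when $2\lambda^2+{\rm tr}\,\tau^2=0$, which is (4.1). Family (C) is checked in Appendix C.3.

To show that nothing else occurs, we use the frames (2.4). The curvature acts as $f$ on $k$ and as $fJ$ on the screen. The cyclic identity (A.2), evaluated on $k$ and two screen vectors, and the equation $\mathcal E(\cdot,k)=0$ give

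$$
D\tau-a\,\tau=-(i_kf)\,J,\qquad d\lambda-a\,\lambda=-i_kf .\tag{4.5}
$$

Hence $\sigma=\tau-\lambda J$ obeys $D\sigma=a\sigma$, and $d|\sigma|^2=2a|\sigma|^2$. The form $a$ is then exact wherever $\sigma\ne0$, so

$$
\tau=\lambda J\qquad\text{wherever }f\neq0.\tag{4.6}
$$

We will use the following rigidity property twice.

**Lemma.** *Suppose that $a=0$ in (2.4) and that $\mathcal E(\cdot,Z)=0$ for all $Z\perp k$. If $\lambda\ne0$ or $\tau\neq0$, then $R=0$.*

*Proof.* By (4.5), $\lambda$ and $\tau$ are constant. For $Z=Z^ie_i$ with constant coefficients, put $\omega(Z)=Z^i\omega_i$ and $\Theta(Z)=d\omega(Z)$, so that $R(\cdot,\cdot)Z=\Theta(Z)\,k$. The field equation reads

$$
i_k\Theta(Z)+2\,d(Z\phi)-\lambda\,\omega(Z)=0,
$$

and its exterior derivative is $\mathcal L_k\Theta(Z)=\lambda\Theta(Z)$.

On the other hand, the parallel vector $k$ preserves $R$, and $[k,Z]=-\tau Z$ mod $k$. Therefore $\mathcal L_k\Theta(Z)=-\Theta(\tau Z)$, and

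$$
\Theta\big((\lambda+\tau)Z\big)=0 .
$$

If $\lambda\ne0$, the matrix $\lambda+\tau$ is invertible and $\Theta=0$.

If $\lambda=0$, choose $Y,Z$ in the image of $\tau$ with $g(\tau Y,Z)\ne0$. The forms $\omega(Y)$ and $\omega(Z)$ are closed, so $Y$ and $Z$ become parallel after adding multiples of $k$. Their commutator is parallel as well, and $\theta([Y,Z])=-g(\tau Y,Z)\neq0$. Then

$$
0=g\big(R(\cdot,\cdot)e_i,[Y,Z]\big)=\Theta(e_i)\,\theta([Y,Z])
$$

gives $\Theta=0$. ∎

The following three cases cover a dense open set.

**(a) $f=0$ on an open set.** We set $a=0$ by (2.5). If $\lambda$ or $\tau$ is nonzero, the lemma gives $R=0$. The parallel frames then close into a Lie algebra, and (2.2) says that $d\phi$ is parallel. This is case (A).

If $\lambda=\tau=0$, Appendix C.1 gives

$$
E=2F\,du\otimes(dv+\mathcal A)+E_K .\tag{4.7}
$$

Here $K$ is a fixed Euclidean group with a bi-invariant metric, and $F$, $\mathcal A$ do not depend on $v$. This is the deformation (3.1) of $\mathbb R^{1,1}\times K$ with $V=(1-F^{-1})dv+\mathcal A$, so $c=0$.

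The components of (3.4) with $Z\perp k$ make each $e_i\phi_0$ constant. Thus $\phi_0$ is a linear dilaton on $K$ plus a function $z(u)$. The reparametrization $d\tilde u=e^{-2z}du$ removes $z$, and the remaining component of (3.4) is (4.2). This is case (B) with $\lambda=0$, the chiral null model over a group manifold [6, 7].

**(b) $f\ne0$ and $\lambda\ne0$.** We rescale $k$ to set $\lambda=1$. Then (4.5) and (4.6) give

$$
\tau=J,\qquad a=i_kf,\qquad\text{and hence}\qquad a(k)=0,\quad\mathcal L_ka=a .
$$

Define $E_0=E-2\theta\otimes a$. By (A.5) with $U=-a$, this subtraction removes the boost and the rotation from the connection at the same time: $D^0k=0$ and $D^0e_i\propto k$. It does not change $\theta$ or $\tau$.

The original background is now the deformation (3.1) of $(E_0,\phi)$ with $V=a$, $F=1$ and $c=0$. Formula (3.4) gives $\mathcal E_0(\cdot,Z)=0$ for $Z\perp k$, and the lemma shows that $E_0$ is a group manifold.

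The same equations make $Z\phi$ constant for every left-invariant $Z\perp k$, so $[Y,Z]\phi=0$ for any two such fields. Since $\tau\neq0$, these fields and their commutators span the Lie algebra, and the dilaton is linear. The remaining component of (3.4) is (4.2), and ${\rm tr}J^2=-2$ is (4.1). This is case (B) with $\lambda\neq0$.

**(c) $f\ne0$ and $\lambda=0$ on an open set.** Now $\tau=0$ by (4.6), so the twist cannot be used to remove the rotation. In Appendix C.2 we remove it by adding one dimension, and we arrive at case (C).

This completes the proof of Theorem 1. The result is summarized in Table 1.

| holonomy of $D$ | twist of $k$ | geometry |
|---|---|---|
| trivial | any | group manifold (A) |
| null rotations only, nonzero | forced to vanish | chiral null model, (B) with $\lambda=0$ |
| contains a boost with a rotation | nonzero | (B) with $\lambda\ne0$ |
| contains a boost with a rotation | zero | (C) |

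*Table 1: Trace-null solutions. The first line is the case studied in [3, 5].*

### 4.2 Equations of motion with α′ corrections

**Theorem 2.** *Consider a trace-null solution of (2.2) with $\mathcal S=0$, in frames where $\omega^{(-)}$ takes values in $\mathfrak h$. The same fields solve the full equations of motion of (2.1) for every $\alpha'$. They also solve those of its recursive version, so they are uncorrected through order $\alpha'^2$.*

Such frames exist by the holonomy reduction theorem [14]. Following [2], we replace $\omega^{(-)}$ in (2.1) by an independent connection $A$ and vary all fields around $A=\omega^{(-)}$.

Condition (2.3) gives $\Omega^{(-)}=0$ and ${\rm tr}(R_{\mu\nu}R_{\rho\sigma})=0$. Variations of the frames, $B$ and $\phi$ at fixed $A$ therefore reproduce the supergravity equations.

Under a variation of $A$, the Chern–Simons form changes by ${\rm tr}(\delta A_{[\mu}R_{\nu\rho]})$ plus an exact form. The exact form drops out by the equation for $B$, and we are left with

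$$
\delta S=-\frac{\alpha'}2\int\sqrt{-g}\ {\rm tr}\Big[\delta A^\mu\,\mathcal D^\nu\big(e^{-2\phi}R_{\mu\nu}\big)\Big],
$$

where $\mathcal D$ acts as $\bar D$ on $\mu,\nu$ and as $D$ on the Lorentz indices.

This expression vanishes on every solution of (2.2), by the lemma of Bergshoeff and de Roo [2]. Indeed, the contracted Bianchi identity for $\bar D$ gives

$$
\mathcal D^\nu R_{\mu\nu ab}=\nabla_a{\rm Ric}_{\mu b}-\nabla_b{\rm Ric}_{\mu a},
$$

with $\bar D$ acting on $\mu$. Substituting ${\rm Ric}_{\mu b}=-2\bar D_b\partial_\mu\phi$ turns the right-hand side into $2R_{\mu\nu ab}\nabla^\nu\phi$.

The action is thus stationary in all fields independently. It remains stationary after any substitution for $A$ that equals $\omega^{(-)}$ on the background. Both versions of (2.1) are of this type, since $\tilde H=H$. This proves Theorem 2.

The conclusion survives the addition of any term with two or more factors ${\rm tr}(D^pR\,D^qR)$, such as the quartic invariants of [2], because its variation retains a vanishing factor. The first-order redefinition between (2.1) and the DFT variables is proportional to ${\rm tr}(\omega^{(-)}_\mu\omega^{(-)}_\nu)$ [1], and it vanishes in the same frames.

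## 5 Waves on the NS5 throat

As a seed we take the near-horizon geometry of NS5 branes [17], with coordinates $(t,z,\vec y)$ along the branes:

$$
ds_0^2=-dt^2+dz^2+d\vec y^{\,2}+dx^2+\sum_{i=1}^3e^ie^i,\qquad H_0=\frac2\ell\,e^1\wedge e^2\wedge e^3,\qquad\phi_0=\frac x\ell .
$$

Here $e^i$ are left-invariant frames on a three-sphere of radius $\ell$, and $\mathcal S=0$. The null vector $k=\sqrt2\,\partial_t+\partial_x+e_3$ has $\lambda=2/\ell$, and both sides of (4.1) equal $8/\ell^2$. With $V=\psi\,dz$ and $\partial_z\psi=0$, family (B) gives

$$
ds^2=ds_0^2+2\psi\,\theta\,dz,\qquad B=B_0+\psi\,\theta\wedge dz,\qquad\phi=\frac x\ell,\qquad\theta=-\sqrt2\,dt+dx+e^3 .\tag{5.1}
$$

Equations (4.2) become $k\psi=2\psi/\ell$ and $\nabla_0^\mu(e^{-2x/\ell}\partial_\mu\psi)=0$.

Let $Y_j^\pm$ be arbitrary spherical harmonics of degree $j$ on the base of the Hopf fibration generated by $e_3$. Their eigenvalue on the three-sphere is $-4j(j+1)/\ell^2$, so any finite sum

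$$
\psi=\sum_{j,\pm}Y_j^\pm\exp\Big[\frac{q_j^\pm\,x}{\ell}+\frac{(2-q_j^\pm)\,t}{\sqrt2\,\ell}\Big],\qquad q_j^\pm=\pm2\sqrt{1+2j(j+1)},\tag{5.2}
$$

is a solution.

The dilaton equation holds as well. Under $\psi\to s\psi$ the constant $\mathcal S$ is a polynomial in $s$. The flow of $k$ rescales $s$ and only shifts $\phi$, so this polynomial is constant and equal to its seed value. Thus (5.1) is a solution of the critical heterotic string through order $\alpha'^2$.

The nonzero eigenvalues of $R(X,Y)$ are $f(X,Y)\cdot\{1,-1,i,-i\}$, where $f=\lambda\,d\psi\wedge dz$. Therefore

$$
{\rm tr}\,R(X,Y)^2=0,\qquad{\rm tr}\,R(X,Y)^4=4f(X,Y)^4\not\equiv0 .
$$

The curvature is not nilpotent. Its kernel is spacelike wherever $f(X,Y)\neq0$, so there is no $D$-parallel null vector.

Now let $U'$ be a $\bar D$-parallel vector. By (3.3), the right-invariant components of $U$ are constant along $k^\perp$. They are then constant everywhere, because $k$ is twisting, and (3.3) further requires $U\psi=0$. If both $j=0$ modes are present in (5.2), this forces $U^x=U^t=0$, so $U$ is not null.

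Such solutions are not chiral null models of either chirality. They are also not supersymmetric, since a Killing spinor would produce a parallel null vector.

## 6 Discussion

We have extended the classification of [3] from vanishing twisted curvature to a vanishing trace form on its holonomy. The finite-dimensional set of group manifolds is replaced by families that depend on arbitrary solutions of linear equations, and all of them remain uncorrected through order $\alpha'^2$. As a special case, group manifolds and chiral null models over them are the only solutions whose holonomy consists of null rotations. This holds in every dimension and does not require supersymmetry.

The result has definite limits. The classification is local, and we have not studied how the branches can meet. Condition (2.3) is sufficient for the absence of corrections, but we do not claim that it is necessary, since nonzero traces may cancel after spacetime indices are contracted. We also make no claim about the $\zeta(3)$ terms at order $\alpha'^3$. They involve single traces of four curvatures, which do not vanish in section 5, and it would be interesting to compute their effect on (5.1). Finally, the bosonic string requires a second condition, on the holonomy of $\bar D$.

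## A Conventions and identities

We set $g(H(X,Y),Z)=H(X,Y,Z)$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, and ${\rm Ric}(Y,Z)$ is the trace of $X\mapsto R(X,Y)Z$. The definitions give

$$
[X,Y]=D_XY-\bar D_YX=D_XY-D_YX-H(X,Y).\tag{A.1}
$$

Expanding the curvatures in terms of $\nabla$ and using $dH=0$, one obtains the standard identities

$$
R(X,Y,Z,W)=\bar R(Z,W,X,Y),\qquad\sum_{{\rm cyc}\ XYZ}R(W,X,Y,Z)=(D_WH)(X,Y,Z).\tag{A.2}
$$

The Koszul formula and the relation $i_YH=\mathcal L_YB-d\,i_YB$ give $g(D_XY,Z)=\mathcal K_E(X,Y,Z)$, where

$$
2\mathcal K_E(X,Y,Z)=(\mathcal L_YE)(Z,X)+d\big(E(Y,\cdot)\big)(X,Z).\tag{A.3}
$$

Transposing $E$ gives $\bar D$. The expression $\mathcal K_E$ is defined for degenerate $g$ as well. It obeys the Leibniz and metricity rules of a connection, and it commutes with pullbacks.

By (A.3), a $D$-parallel vector preserves $g$ and $H$. It therefore preserves $D$, so commutators of parallel vectors are parallel.

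Let $\hat E=E+2\eta\otimes U$ for one-forms $\eta$ and $U$, and let $\eta(Y)=0$. Then (A.3) gives

$$
\mathcal K_{\hat E}(X,Y,Z)=\mathcal K_E(X,Y,Z)+U(X)\,d\eta(Y,Z)+\eta(Z)\,(\mathcal L_YU)(X).\tag{A.4}
$$

If $Dk=ak$ and $\eta=\theta$, this implies $\hat Dk=\hat ak$, with

$$
(1+U(k))\,\hat a=a+a(k)U+\mathcal L_kU,\qquad\hat D=D+U\otimes\tau\ \text{ on the screen}.\tag{A.5}
$$

Let ${\rm div}$ be the divergence for the measure $e^{-2\phi}\sqrt{-g}$. Substituting (A.1) into the definition of the curvature and taking the trace, we recover the formula of Ševera and Valach [18]:

$$
\mathcal E(Y,Z)={\rm div}(D_YZ)-Y({\rm div}Z)-{\rm tr}(DZ\circ\bar DY).\tag{A.6}
$$

Reversing the sign of $H$ transposes $\mathcal E$. So the right-hand side is unchanged when we exchange $D\leftrightarrow\bar D$ and $Y\leftrightarrow Z$ together.

Finally, let $k=\partial_v$ be null and parallel. Then $i_kH=d\theta$, so $H-d(\theta\wedge dv)$ is closed and has no leg along $k$. In a suitable gauge,

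$$
E=2\theta\otimes dv+(\text{a tensor on the space of orbits of }k).\tag{A.7}
$$

## B Derivation of the deformation formulas

Relations (3.2) follow from (A.5) with $a=0$ and $U=FV$.

For the rest we use the gauge (A.7), in which $E_0(k,\cdot)=0$, $E_0(\cdot,k)=2\theta$ and $\mathcal L_kE_0=0$. Then

$$
E(Z,X')=E_0(Z,X),\qquad E(Z,k)=2F\theta(Z).
$$

Hence $X\mapsto X'$ is an isometry. Its determinant is $F^{-1}$, so the two backgrounds have the same measure $e^{-2\phi}\sqrt{-g}$.

It suffices to consider vector fields $X,Y,Z$ that commute with $k$. For them $[Y',X']=[Y,X]'-\mathcal F(Y,X)k$, and therefore

$$
(\mathcal L_{Y'}E)(Z,X')=(\mathcal L_YE_0)(Z,X)+2F\theta(Z)\mathcal F(Y,X).
$$

The two-form $d(E(\cdot,Y'))=d(E_0(\cdot,Y))$ has no leg along $k$. The transposed version of (A.3) now gives (3.3).

By (A.1), $\bar D^0_kY=[k,Y]=0$, so we may also arrange that $\bar D^0Y=0$ at a given point. Since ${\rm div}\,k=-\lambda$, any vector field $W$ satisfies

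$$
{\rm div}\,W'={\rm div}\,W-c(W)-V([k,W]).
$$

Insert (3.3) into the exchanged form of (A.6),

$$
\mathcal E(Y',Z)={\rm div}(\bar D_ZY')-Z({\rm div}Y')-{\rm tr}(\bar DY'\circ DZ).
$$

At the chosen point, the terms without $\mathcal F$ give $\mathcal E_0(Y,Z)+(\bar D^0_Zc)(Y)$. With $W=\mathcal FY$ and $\kappa=F\theta=g(k,\cdot)$, the other terms are

$$
{\rm div}\big(\kappa(Z)W'\big)-\kappa(D_{W'}Z)=\kappa(Z)\big[{\rm div}\,W'+\dot V(W)\big]=\kappa(Z)\big[{\rm div}\,W+\lambda V(W)-V(\dot{\mathcal F}Y)\big].
$$

The first equality uses (3.2). The last bracket is $\mathcal M(Y)$, which proves (3.4).

## C Geometries without twist

### C.1 A normal form

Let $Dk=0$ and $\tau=0$. The screen may have any signature. Then $\theta=F\,du$ with $F>0$ and $kF=0$, and (A.7) becomes

$$
E=2F\,du\otimes(dv+\mathcal A)+E_\Sigma(u),\qquad E_\Sigma=E_{mn}(u,x)\,dx^m\otimes dx^n.\tag{C.1}
$$

A possible term $\beta_m dx^m\otimes du$ has been removed by the gauge transformation $B\to B+d\zeta$ with $\partial_u\zeta_m=\beta_m$.

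Suppose in addition that the screen has a parallel frame $e_i$. Since $[k,e_i]\propto k$, it defines a frame on each transverse space $\Sigma_u$. By (A.1) its structure functions are $-H(e_i,e_j,e_l)$, and by (A.2) these are constant in all directions, including $u$.

A $u$-dependent change of the coordinates $x$ therefore turns $e_i$ into the left-invariant frame of a fixed group. After restoring the gauge (C.1), formula (A.3) gives

$$
0=2g(D_{\partial_u}e_i,e_j)=\partial_uE_\Sigma(e_i,e_j).
$$

So $E_\Sigma$ is the $u$-independent background of that group.

### C.2 Derivation of family (C)

Let $f\neq0$ and $\lambda=\tau=0$. Then $i_kf=0$ by (4.5). We rescale $k=\partial_v$ so that $a(k)=0$, and hence $\mathcal L_ka=0$.

By (A.5), $k$ is parallel for $E-2\theta\otimes va$, so this tensor has the form (C.1). Thus $E$ is the deformation (3.1) of

$$
E_0=2\,du\otimes dv+E_\Sigma(u),\qquad V=(1-F^{-1})dv+va+\mathcal A,
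$$

with $k\phi_0=0$ and $c=a$. By (3.2), the seed has the same screen connection $aJ$. From now on $D$, $\bar D$ and $H$ refer to the seed.

The vector $k$ is parallel for both $D$ and $\bar D$. By (A.2) we have $R_0(k,\cdot)=0$, so ${\rm Ric}_0(W,Z)=f(JZ,W)$ for $Z\perp k$. Equation (A.1) gives $(\bar D_Za)(W)=(D_Wa)(Z)+f(Z,W)$. The components of (3.4) with $Z\perp k$ are therefore equivalent to

$$
(D_Wb)(Z)=f(W,Z+JZ),\qquad b=a+2\,d\phi_0 .\tag{C.2}
$$

Let $\delta$ be the derivation of screen forms that acts on one-forms by $\delta\alpha=\alpha\circ J$. It is antisymmetric, so $1+\delta$ is invertible. Define a screen one-form $w$ by $b=w+\delta w$. Then (C.2) reads

$$
(D_Ww)(Z)=f(W,Z).\tag{C.3}
$$

Since $f\ne0$, we have $w\ne0$ on a dense open set.

**The transverse spaces.** On the screen, (A.2) gives $D_WH=i_Wf\wedge J$, where $J$ is viewed as a two-form. Hence $H-w\wedge J$ is parallel and is annihilated by the curvature $fJ$. This means that $\delta H=\delta w\wedge J$. Since $i_wJ=-\delta w$ and $w(Jw)=0$, it follows that $i_w\delta H=0$.

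Writing the exterior derivative $d_\Sigma$ on $\Sigma_u$ in terms of $D$ and its torsion, we find

$$
d_\Sigma J=-\delta w\wedge J,\qquad d_\Sigma w=2f+i_wH,\qquad d_\Sigma\,\delta w=\delta(f+i_wH).
$$

The relation $d_\Sigma b=f$ becomes $(1+\delta)(f+i_wH)=0$. Therefore $f+i_wH=0$ on $\Sigma_u$, and $\delta w$ is closed. It follows that there are a function $\Lambda>0$ and a one-form $\bar a$ with

$$
\delta w=-d_\Sigma\ln\Lambda,\qquad J=-\Lambda\,d_\Sigma\bar a .
$$

The rescaling (2.5) with $v$-independent $\chi$ sends $\phi_0\to\phi_0-\chi/2$. We use it to set $e^{-2\phi_0}=\Lambda$, and then $a=w$ on $\Sigma_u$. Equation (C.3) gives

$$
\mathcal L_{e_i}a=i_{e_i}f+d\big(w(e_i)\big)=w(Je_i)\,a=-e_i(\ln\Lambda)\,a .\tag{C.4}
$$

**The extra dimension.** Introduce a coordinate $y$ and define

$$
\vartheta=\Lambda(dy+\bar a),\qquad\hat E=E_0+2\vartheta\otimes a,\qquad\hat e_i=e_i-\bar a(e_i)\partial_y .
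$$

Since $w\ne0$, the metric of $\hat E$ is nondegenerate. The vector $k$ is still parallel, and its screen is now Lorentzian, of dimension $n+1$. For $Z$ tangent to a surface of constant $u$, (A.4) and (C.4) give

$$
\mathcal K_{\hat E}(X,\hat e_i,Z)=a(X)J(e_i,Z)+a(X)\big[e_i(\ln\Lambda)\vartheta(Z)-J(e_i,Z)\big]-\vartheta(Z)\,e_i(\ln\Lambda)\,a(X)=0 .
$$

So the $\hat e_i$ and their unit normal form a parallel screen frame. By Appendix C.1, in suitable coordinates and gauge,

$$
\hat E=E_G+2\,du\otimes(dv+\hat{\mathcal A}),
$$

where $G$ is a fixed Lorentzian group and the $\hat e_i$ are left-invariant.

We have $\vartheta(\hat e_i)=0$ and $\vartheta([\hat e_i,\hat e_j])=J_{ij}$. Thus the $\hat e_i$ generate the Lie algebra. Up to a multiple of $du$, the form $\vartheta$ is left-invariant and independent of $u$. Its dual vector $\xi$ is timelike, and ${\rm ad}_\xi=J$.

The null vector $r=\partial_y$ commutes with the $\hat e_i$, so it is right-invariant at each $u$. We have $\Lambda=\vartheta(r)$ and $\Lambda a=\hat g(r,\cdot)=\rho+h\,du$. By (C.4), $\mathcal L_{\hat e_i}(\Lambda a)=0$, so $h$ depends only on $u$.

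Finally, $E_0=\hat E-2\vartheta\otimes a$ can be evaluated on any hypersurface transverse to $r$. Terms of the form $du\otimes(\cdots)$ that are independent of $v$ are absorbed into $V$, and we obtain (4.3). The remaining component $Z=\partial_u$ of (3.4) is (4.4).

### C.3 The converse

Start from (4.3) on $\mathbb R^2\times G$. Put $J={\rm ad}_\xi$, and let $\hat e_i$ be a left-invariant orthonormal basis of $\xi^\perp$. Since $\hat e_i\Lambda=-\rho(J\hat e_i)$ and $\mathcal L_{\hat e_i}\rho=0$, we have

$$
\mathcal L_{\hat e_i}a=a(J\hat e_i)\,a .
$$

For $Z$ tangent to a surface of constant $u$, (A.4) then gives

$$
\mathcal K_{E_0}(X,\hat e_i,Z)=a(X)\,g_0(J\hat e_i,Z),\qquad\text{while}\qquad g_0(r,Z)=0 .
$$

Such $Z$ are spanned by $k$, $r$ and the $\hat e_j$, so metricity implies $\mathcal K_{E_0}(X,r,Z)=0$. Projecting the $\hat e_i$ along $r$ onto $\Sigma$ therefore produces a screen frame $e_i$ with connection $aJ$. By (3.2), the deformed background satisfies (2.4) and is trace-null.

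Since $r(u)$ is null for all $u$, we have $a(r)=0$ and $\mathcal L_ra=0$, so $i_rf=0$. For $w=a|_\Sigma$ it follows that

$$
d\big(w(e_i)\big)=w(Je_i)\,a-i_{e_i}f,\qquad2\,e_i\phi_0=w(Je_i).
$$

These are (C.3) and $b=w+\delta w$, so (C.2) holds. The only remaining field equation is (4.4).

The family is not empty. For constant $r$ and $h=0$ the seed is a direct product, and $\mathcal J=0$. Taking $V=va$ and using (A.6), we find

$$
\mathcal M=({\rm div}\,w)\,dv+v\,\big[\mathcal E_0(\cdot,w)-f(\cdot,w)\big].
$$

Here ${\rm div}\,w=-w(Jw)=0$. Equations (C.3) and (A.1) give $\bar Dw=0$, so $\mathcal E_0(\cdot,w)=-\bar D_wa=0$ and $f(\cdot,w)=\frac12d|w|^2=0$. Thus (4.4) holds. For $G=\mathbb R_t\times SU(2)$ one has $a\wedge f=\rho\wedge d\rho/\Lambda^2\ne0$, so the solution is curved.

## References

[1] D. Marques and C. A. Nunez, "T-duality and α′-corrections," JHEP 10 (2015) 084, arXiv:1507.00652.

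[2] E. A. Bergshoeff and M. de Roo, "The quartic effective action of the heterotic string and supersymmetry," Nucl. Phys. B 328 (1989) 439.

[3] O. Lunin and P. Shah, "Double Field Theory and α′ corrections: explicit examples" (2024).

[4] E. Cartan and J. A. Schouten, Proc. Amsterdam 29 (1926) 803 and 933.

[5] J. Figueroa-O'Farrill, hep-th/0305079; T. Kawano and S. Yamaguchi, hep-th/0306038; J. Figueroa-O'Farrill, T. Kawano and S. Yamaguchi, "Parallelisable heterotic backgrounds," hep-th/0308141.

[6] G. T. Horowitz and A. A. Tseytlin, "A new class of exact solutions in string theory," Phys. Rev. D 51 (1995) 2896, hep-th/9409021.

[7] A. A. Tseytlin, "Generalised chiral null models and rotating string backgrounds," hep-th/9603099.

[8] U. Gran, P. Lohrmann and G. Papadopoulos, hep-th/0510176; U. Gran, G. Papadopoulos, D. Roest and P. Sloane, hep-th/0703143; G. Papadopoulos, arXiv:0809.1156.

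[9] A. A. Coley, G. W. Gibbons, S. Hervik and C. N. Pope, "Metrics with vanishing quantum corrections," arXiv:0803.2438; M. Kuchynka and M. Ortaggio, "Einstein–Maxwell fields with vanishing higher-order corrections," arXiv:1811.08232.

[10] I. Ernst and A. S. Galaev, "On Lorentzian connections with parallel skew torsion," arXiv:2202.05616.

[11] C. Klimčík and A. A. Tseytlin, hep-th/9402120; E. J. Martinec and S. Massai, "String theory of supertubes," arXiv:1705.10844.

[12] S. Hronek, L. Wulff and S. Zacarias, JHEP 11 (2022) 090, arXiv:2206.10640; W. H. Baron and F. A. Portilla, arXiv:2607.26415.

[13] C. G. Callan, D. Friedan, E. J. Martinec and M. J. Perry, Nucl. Phys. B 262 (1985) 593.

[14] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, vol. I, chapters II and III.

[15] L. Bérard-Bergery and A. Ikemakhen, "On the holonomy of Lorentzian manifolds," Proc. Sympos. Pure Math. 54, part 2 (1993) 27.

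[16] K. Lee, "Kerr–Schild Double Field Theory and classical double copy," arXiv:1807.08443.

[17] C. G. Callan, J. A. Harvey and A. Strominger, Nucl. Phys. B 359 (1991) 611.

[18] P. Ševera and F. Valach, "Courant algebroids, Poisson–Lie T-duality, and type II supergravities," arXiv:1810.07763.
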